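\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\CE}{\mathcal C_E}
\newcommand{\Ha}{\mathcal H}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cp}{\operatorname{cap}}
\newcommand{\codim}{\overline{\operatorname{codim}}_{A}}

\title[Fractional Hardy inequalities in doubling spaces]{Pointwise and integral fractional Hardy inequalities in doubling spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

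\begin{abstract}
In every metric space with a doubling measure, the pointwise fractional $(\beta,p,q)$-Hardy inequality for a closed set is shown to be equivalent to the integral Hardy inequality on balls, for all $0<\beta<1$, $1<p<\infty$ and $0<q<\infty$. The dependence between the two constants is optimal. In complete spaces, both inequalities hold exactly when the upper Assouad codimension of the set is less than $\beta p$, and they self-improve at a sharp rate. This removes the geodesic assumption and both restrictions on the parameters from theorems of Ihnatsyeva, Mohanta and V\"ah\"akangas. Examples show that $p>1$, doubling and, in the second result, completeness cannot be omitted.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the passage from pointwise to integral Hardy inequalities of fractional order. The first order theory serves as a model. Let $E$ be a closed set in a metric space $(X,d)$ with a doubling measure $\mu$, and write $d_E(x)=\dist(x,E)$. The pointwise $p$-Hardy inequality is the estimate
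\[
|u(x)|\le C\,d_E(x)\bigl(M_{2d_E(x)}(g^p)(x)\bigr)^{1/p}
\]
for Lipschitz functions $u$ vanishing on $E$ and their upper gradients $g$, where $M_R$ is the maximal operator restricted to radii at most $R$. It goes back to Haj{\l}asz \cite{Ha} and Kinnunen--Martio \cite{KM}. One cannot simply integrate its $p$th power, since the maximal operator is unbounded on $L^1$. Nevertheless, for $p>1$ it implies the integral $p$-Hardy inequality in spaces with a Poincar\'e inequality. This was shown by Korte--Lehrb\"ack--Tuominen \cite{KLT}, who identified the pointwise inequality with the capacity density condition whose self-improvement is due to Lewis \cite{Lew}.

The fractional counterparts were introduced by Dyda--Lehrb\"ack--V\"ah\"akangas \cite{DLV}. For $0<\beta<1$ and $0<p,q<\infty$, the role of the gradient is played by
\begin{equation}\label{e.G}
G_{u,A}(x)=G_{u,\beta,q,A}(x)=\biggl(\int_{A\setminus\{x\}}\frac{|u(x)-u(y)|^q}{d(x,y)^{\beta q}\mu(B(x,d(x,y)))}\,d\mu(y)\biggr)^{1/q}.
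\end{equation}
Let $\CE$ be the class of continuous functions $u\colon X\to\R$ that vanish on $E$. The set $E$ supports the \emph{pointwise $(\beta,p,q)$-Hardy inequality} if, for some $c_H\ge1$,
\begin{equation}\label{e.pw}
|u(x)|\le c_H\,d_E(x)^\beta\Bigl(M_{2d_E(x)}\bigl(G_{u,B(x,2d_E(x))}^p\bigr)(x)\Bigr)^{1/p}
\end{equation}
for all $u\in\CE$ and all $x$ with $0<d_E(x)<\diam(E)/8$. It supports the \emph{ball $(\beta,p,q)$-Hardy inequality} if, for some $c_I\ge 1$ and $\lambda\ge1$,
\begin{equation}\label{e.ball}
\int_{B\setminus E}\frac{|u|^p}{d_E^{\beta p}}\,d\mu\le c_I^p\int_{\lambda B}G_{u,\lambda B}^p\,d\mu
\end{equation}
for all $u\in\CE$ and all balls $B$ centered on $E$ with radius less than $\diam(E)/8$.

Ihnatsyeva--Mohanta--V\"ah\"akangas \cite[Theorems 1.1 and 9.3]{IMV} proved that \eqref{e.pw} and \eqref{e.ball} are equivalent if $X$ is complete and geodesic, $1<p,q<\infty$, and
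\begin{equation}\label{e.restr}
Q\Bigl(\frac1p-\frac1q\Bigr)<\beta<\frac{\sigma}{p},
\end{equation}
where $Q$ and $\sigma$ are doubling and reverse doubling exponents of $\mu$. They left open how far these hypotheses can be weakened. Our first theorem shows that only $p>1$ is needed.

\begin{theorem}\label{t.main}
Let $X$ be a metric space with a doubling measure $\mu$, and let $0<\beta<1$, $1<p<\infty$ and $0<q<\infty$. A closed set $E\subset X$ supports the pointwise $(\beta,p,q)$-Hardy inequality if and only if it supports the ball $(\beta,p,q)$-Hardy inequality. More precisely, \eqref{e.pw} implies \eqref{e.ball} with
\begin{equation}\label{e.const}
\lambda=2\qquad\text{and}\qquad c_I=C\,c_H^{p/(p-1)},
\end{equation}
where $C$ depends only on $\beta$, $p$, $q$ and the doubling constant. If $E$ is unbounded, then \eqref{e.pw} also implies
\begin{equation}\label{e.global}
\int_{X\setminus E}\frac{|u|^p}{d_E^{\beta p}}\,d\mu\le c_I^p\int_XG_{u,X}^p\,d\mu,\qquad u\in\CE.
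\end{equation}
\end{theorem}

We emphasize the ball inequality because it carries more information. For instance, if $X=\R^n$ and $\beta\le n(1/p-1/q)$, then the right-hand side of \eqref{e.global} is infinite for every nonconstant $u$, whereas that of \eqref{e.ball} is finite for every Lipschitz function.

The second theorem identifies the sets in question in terms of the upper Assouad codimension, see Definition~\ref{d.codim}. It applies to all closed sets with at least two points when $X$ is complete.

\begin{theorem}\label{t.char}
In the setting of Theorem~\ref{t.main}, assume that $E$ is complete as a metric space and has at least two points. Then $E$ supports the pointwise $(\beta,p,q)$-Hardy inequality if and only if $\codim(E)<\beta p$. Moreover, \eqref{e.pw} implies the pointwise and ball $(\hat\beta,\hat p,\hat q)$-Hardy inequalities for all $0<\hat\beta<1$ and $0<\hat p,\hat q<\infty$ with
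\begin{equation}\label{e.gain}
\hat\beta\hat p>\beta p-c\,c_H^{-p/(p-1)},
\end{equation}
where $c>0$ depends only on $\beta$, $p$, $q$ and the doubling constant.
\end{theorem}

Thus the validity of these inequalities depends on the three parameters only through $\beta p$. In complete connected spaces the same follows for the fractional capacity density condition, see Theorem~\ref{t.list}. The exponent $p/(p-1)$ is optimal in both \eqref{e.const} and \eqref{e.gain}, already in $\R^n$ with $n>\beta p$. Theorem~\ref{t.main} fails for $p\le1$ and for nondoubling measures, and Theorem~\ref{t.char} fails without completeness.

The proof in \cite{IMV} first improves the exponent $p$ in \eqref{e.pw} and then integrates. The improvement is imported from Haj{\l}asz--Triebel--Lizorkin capacities, which is the source of \eqref{e.restr} and of the geodesic assumption. In the generality of Theorem~\ref{t.main} the exponent need not improve at all, so we argue in the opposite order. On each enlarged Whitney ball we apply a boundary Poincar\'e inequality to the product of $u$ and a logarithmic cut-off function, which decays over $N$ scales. The cut-off produces an error of order $N^{-p}$, and summing over the balls costs only a factor $N$. For $p>1$ the error can be absorbed. Both estimates hold for every $q$, with no comparison to Triebel--Lizorkin seminorms. The codimension bound then follows by testing \eqref{e.ball} with a small power of the distance function.

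The paper is organized as follows. Section~\ref{s.prelim} fixes the notation, and Section~\ref{s.bp} relates \eqref{e.pw} to boundary Poincar\'e inequalities. The two estimates just mentioned are prepared in Section~\ref{s.tools}. Section~\ref{s.codim} gives necessary and sufficient conditions in terms of the codimension. The main theorems are proved in Section~\ref{s.hardy}, and Section~\ref{s.sharp} contains the examples.

We close with some remarks on related work. Absorption arguments of this kind originate with Wannebo \cite{Wa} and were adapted to upper gradients in \cite{KLT}. Deducing improved thickness from an integral Hardy inequality is the approach of Koskela--Zhong \cite{KZ} and Lehrb\"ack--Tuominen--V\"ah\"akangas \cite{LTV} in the first order case. Nonlocal capacity density conditions were shown to self-improve in complete geodesic spaces in \cite{CV,CILV,LMV}. Under additional assumptions on $X$, it was proved in \cite{DLV} that $\codim(E)<\beta p$ is sufficient and $\codim(E)\le\beta p$ is necessary for \eqref{e.ball} with $q=p$.

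Two later papers treat the case $q=p$. Eriksson-Bique--Kline \cite{EK} proved that the global integral inequality self-improves for bounded open sets in complete doubling spaces; their theorem does not concern the pointwise inequality. In $\R^n$, Chen--Frank--Xiao--Yang--Yuan--Zhang \cite{CFX} proved a global Hardy inequality for arbitrary closed sets $E$ and $u\in C_c^\infty(\R^n\setminus E)$, with $d_E$ replaced by a capacitary distance. They allow $\beta p\ge n$, and their optimal dependence on the capacity density corresponds to \eqref{e.const} when $\beta p\le n$. In that setting the exponent $p/(p-1)$ is therefore due to them. Their proof uses frequency decompositions and capacities on trees, and we do not consider capacitary distances here.

\section{Preliminaries}\label{s.prelim}

Balls $B=B(x,r)$ are open, and $tB=B(x,tr)$. We always assume, except in Example~\ref{x.doubling}, that $\mu$ is a Borel measure with
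\[
0<\mu(2B)\le c_\mu\,\mu(B)<\infty
\]
for all balls $B$. Atoms are allowed. The closed set $E$ has at least two points, since otherwise \eqref{e.pw} and \eqref{e.ball} are void, and $E_r=\{x\in X:d_E(x)<r\}$. Unless stated otherwise, $0<\beta<1$ and $0<p,q<\infty$. The letters $C$ and $c$ denote positive constants that depend only on $\beta$, $p$, $q$ and $c_\mu$, and also on $\lambda$ when a hypothesis involves $\lambda$.

We write
\[
M_Rf(x)=\sup_{0<r\le R}\frac1{\mu(B(x,r))}\int_{B(x,r)}|f|\,d\mu,\qquad Mf=\sup_{R>0}M_Rf.
\]
The operator $M$ is of weak type $(1,1)$ and is bounded on $L^t(X)$ for $t>1$. For these facts and for the $5r$-covering lemma, see \cite[Chapters 1 and 3]{BB}. For any $f\colon X\to[0,\infty]$ and $r>0$, the function $x\mapsto\inf_{B(x,r)}f$ is upper semicontinuous, and hence Borel measurable.

Let $m_x$ be the measure on $X\setminus\{x\}$ given by $dm_x(y)=d\mu(y)/\mu(B(x,d(x,y)))$. The $m_x$-integral of $f\ge0$ over an annulus $\{y:t<d(x,y)\le2t\}$ is at most $c_\mu^2Mf(x)$. Summing over dyadic annuli, we get for $a,r>0$
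\begin{equation}\label{e.kernel}
\begin{split}
\int_{\{d(x,y)\le r\}}d(x,y)^a\,dm_x(y)&\le C(a,c_\mu)\,r^a,\\
\int_{\{d(x,y)>r\}}f(y)\,d(x,y)^{-a}\,dm_x(y)&\le C(a,c_\mu)\,r^{-a}Mf(x).
\end{split}
\end{equation}

The following standard estimates of Haj{\l}asz type take the place of fractional Poincar\'e inequalities. They hold at every point.

\begin{lemma}\label{l.chain}
Let $u\colon X\to\R$ be continuous, let $A\subset X$ be open, and let $B=B(z,r)\subset A$. Write $r_k=2^{-k}r$. Then, for all $x,y\in B$,
\begin{align}
|u(x)-u(y)|&\le Cr^\beta\bigl(G_{u,A}(x)+G_{u,A}(y)\bigr),\label{e.two}\\
|u(x)-u(z)|&\le Cr^\beta G_{u,A}(x)+C\sum_{k=0}^\infty r_k^\beta\inf_{B(z,r_k)}G_{u,A}.\label{e.chain}
\end{align}
\end{lemma}

\begin{proof}
If $w\in B$, then $d(x,w)<2r$ and $B(x,d(x,w))\subset3B$. Hence
\[
\frac1{\mu(B)}\int_B|u(x)-u(w)|^q\,d\mu(w)\le Cr^{\beta q}G_{u,A}(x)^q,
\]
and likewise for $y$. Averaging $|u(x)-u(y)|^q\le C|u(x)-u(w)|^q+C|u(y)-u(w)|^q$ over $w\in B$ gives \eqref{e.two}.

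Next choose any points $x_k\in B(z,r_k)$. Apply \eqref{e.two} to $x,x_0$ in $B$ and to $x_k,x_{k+1}$ in $B(z,r_k)$. Since $u(x_k)\to u(z)$, summing and taking the infimum over the points $x_k$ gives \eqref{e.chain}.
\end{proof}

\section{Boundary Poincar\'e inequalities}\label{s.bp}

In this section we replace the pointwise Hardy inequality by an equivalent condition that involves no maximal function.

\begin{definition}
The set $E$ supports the \emph{boundary $(\beta,p,q)$-Poincar\'e inequality} if, for some $c_b\ge1$ and $\lambda\ge1$,
\begin{equation}\label{e.bp}
\int_B|u|^p\,d\mu\le c_b^pR^{\beta p}\int_{\lambda B}G_{u,\lambda B}^p\,d\mu
\end{equation}
for all $u\in\CE$ and all balls $B$ centered on $E$ with radius $R<\diam(E)/8$.
\end{definition}

Since $d_E<R$ in such a ball, \eqref{e.ball} implies \eqref{e.bp} with $c_b=c_I$. For connected $X$ and $p,q\ge1$, the equivalence of \eqref{e.pw} and \eqref{e.bp} is part of \cite[Theorem 4.6]{IMV}. The proof of (i) below avoids capacities and hence connectivity. The proof of (ii) follows \cite{DLV,IMV}.

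\begin{lemma}\label{l.bp}
\textup{(i)} Assume \eqref{e.pw}. If $B=B(x,r)$ satisfies $d_E(x)<r/2$ and $r<\diam(E)$, then
\begin{equation}\label{e.same}
\int_B|u|^p\,d\mu\le Cc_H^pr^{\beta p}\int_BG_{u,B}^p\,d\mu,\qquad u\in\CE.
\end{equation}
In particular, \eqref{e.bp} holds with $\lambda=1$ and $c_b=Cc_H$.

\textup{(ii)} Conversely, \eqref{e.bp} implies \eqref{e.pw} with $c_H=Cc_b$.
\end{lemma}

\begin{proof}
(i) We may assume that $f=\one_BG_{u,B}^p$ is integrable. Choose $w\in E$ with $d(x,w)<r/2$, and let $B'=B(w,r/8)$. If $y\in B'\setminus E$, then $d_E(y)<r/8$ and $B(y,2d_E(y))\subset B$. Thus \eqref{e.pw} gives $|u(y)|^p\le c_H^pr^{\beta p}Mf(y)$, and this is trivially true for $y\in E$. Since $\mu(B)\le C\mu(B')$, the weak type estimate and Chebyshev's inequality provide a point $y\in B'$ with
\[
f(y)+Mf(y)\le\frac{C}{\mu(B)}\int_Bf\,d\mu.
\]
By \eqref{e.two}, we have $|u(z)|^p\le C|u(y)|^p+Cr^{\beta p}(f(y)+f(z))$ for all $z\in B$. Integration in $z$ proves \eqref{e.same}.

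(ii) Let $0<d_E(x)<\diam(E)/8$. Put $r=2d_E(x)$, $A=B(x,r)$ and $T=M_r(G_{u,A}^p)(x)$. The infimum of $G_{u,A}^p$ over each ball $B(x,2^{-k}r)$ is at most $T$. Hence \eqref{e.chain}, with center $x$, gives
\[
|u(x)|^p\le C|u(y)|^p+Cr^{\beta p}\bigl(G_{u,A}(y)^p+T\bigr),\qquad y\in A.
\]
Choose $w\in E$ with $d(x,w)<3r/4$, and let $B'=B(w,r/(4\lambda))$. Then $\lambda B'\subset A$ and $\mu(A)\le C\mu(B')$. Averaging over $y\in B'$ and using \eqref{e.bp} on $B'$, we obtain $|u(x)|^p\le Cc_b^pr^{\beta p}T$.
\end{proof}

\section{Cut-off and packing estimates}\label{s.tools}

This section contains the two lemmas that make the restriction on $q$ unnecessary. We fix the notation
\[
s=\tfrac12\min\{p,q\},\qquad \alpha=\frac{\beta s}{q}\le\frac\beta2,\qquad M_*f=\bigl(M(|f|^s)\bigr)^{1/s}.
\]
The operator $M_*$ is bounded on $L^p(X)$ because $s<p$. Given a $1$-Lipschitz function $\delta\colon X\to(0,\infty)$, we write
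\[
\Phi_\delta(x,y)=\min\{t,t^\alpha\},\qquad\text{where } t=\frac{d(x,y)}{\min\{\delta(x),\delta(y)\}}.
\]
The ratio of the larger of $\delta(x)$, $\delta(y)$ to the smaller one is at most $1+t$. Moreover, $(1+t)^\eps-1\le\eps(1+t)^\eps\log(1+t)$ and $(1+t)^{\alpha/2}\log(1+t)\le C\min\{t,t^\alpha\}$. Therefore
\begin{align}
|\log\delta(x)-\log\delta(y)|&\le C\,\Phi_\delta(x,y),\label{e.log}\\
|\delta(x)^\eps-\delta(y)^\eps|&\le C\eps\min\{\delta(x)^\eps,\delta(y)^\eps\}\,\Phi_\delta(x,y),\qquad 0<\eps\le\alpha/2.\label{e.power}
\end{align}

The first lemma controls the error caused by a cut-off. Because of the minimum in the integrand, only the small power $s$ of $|u(y)|$ has to be integrated, however large $q$ is.

\begin{lemma}\label{l.cut}
Let $\delta\colon X\to(0,\infty)$ be $1$-Lipschitz, let $u\colon X\to\R$ be continuous, and let $A\subset X$ be open. Put $h=\one_A|u|\delta^{-\beta}$. Then, for every $x\in A$,
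\[
\biggl(\int_A\frac{\min\{|u(x)|,|u(y)|\}^q\,\Phi_\delta(x,y)^q}{d(x,y)^{\beta q}}\,dm_x(y)\biggr)^{1/q}\le CM_*h(x).
\]
\end{lemma}

\begin{proof}
Since $h$ is continuous at $x$, we have $h(x)\le M_*h(x)$. If $d(x,y)\le\delta(x)/2$, then $\Phi_\delta(x,y)\le2d(x,y)/\delta(x)$. By \eqref{e.kernel}, these points $y$ contribute to the integral at most
\[
C|u(x)|^q\delta(x)^{-q}\delta(x)^{(1-\beta)q}=Ch(x)^q.
\]
For the other points $y\in A$ we use $\alpha q=\beta s$. Considering separately the cases $\delta(x)\le\delta(y)$ and $\delta(x)>\delta(y)$, we find that
\[
\min\{|u(x)|,|u(y)|\}^q\,\Phi_\delta(x,y)^q\le|u(x)|^{q-s}\bigl(h(x)^s+h(y)^s\bigr)d(x,y)^{\beta s}.
\]
By \eqref{e.kernel} with $a=\beta(q-s)$ and $r=\delta(x)/2$, their contribution is at most $Ch(x)^{q-s}(M_*h(x))^s$. Both contributions are bounded by $C(M_*h(x))^q$.
\end{proof}

Enlarged Whitney balls do not have bounded overlap. The second lemma is a substitute, and it is proved by level sets in the manner of the Carleson embedding theorem.

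\begin{lemma}\label{l.pack}
Let $D_i=B(x_i,r_i/10)$ be countably many pairwise disjoint balls, let $B_i=B(x_i,2r_i)$, and let $L\ge1$.
\begin{itemize}
\item[(i)] For $x\in X$ and $t>0$, at most $CL$ indices $i$ satisfy $x\in B_i$ and $t/4\le r_i\le e^Lt$.
\item[(ii)] For every measurable $f\colon X\to[0,\infty]$,
\[
\sum_i\int_{B_i}\Bigl(\inf_{B(x,e^{-L}r_i)}f\Bigr)\,d\mu(x)\le CL\int_Xf\,d\mu.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $x\in B_i$ and $\rho\le r_i\le2\rho$, then $D_i\subset B(x,5\rho)$ and $\mu(D_i)\ge c\mu(B(x,5\rho))$. By disjointness there are at most $C$ such indices. The interval $[t/4,e^Lt]$ is covered by $CL$ intervals of the form $[\rho,2\rho]$.

(ii) Fix $a>0$, and put $U=\{f>a\}$ and $\varrho(x)=\dist(x,X\setminus U)\in[0,\infty]$. If the infimum in (ii) exceeds $a$, then $x$ belongs to
\[
U_i=\{x\in B_i:\varrho(x)\ge e^{-L}r_i\}\subset U.
\]
After integration in $a$, it suffices to show that $\sum_i\mu(U_i)\le CL\mu(U)$. The indices with $D_i\subset U$ contribute at most $C\mu(U)$, because $\mu(B_i)\le C\mu(D_i)$ and the balls $D_i$ are disjoint. For every other index we have $\varrho\le4r_i$ in $B_i$, so that $\varrho(x)/4\le r_i\le e^L\varrho(x)$ for $x\in U_i$. By (i), each point lies in at most $CL$ of these sets $U_i$.
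\end{proof}

\section{Assouad codimension}\label{s.codim}

Here we compare our inequalities with the size of $E$, measured as in \cite{KLV,DLV}.

\begin{definition}\label{d.codim}
The \emph{upper Assouad codimension} $\codim(E)$ is the infimum of those $\gamma\ge0$ for which there is $\kappa>0$ such that
\begin{equation}\label{e.codim}
\mu(E_r\cap B(x,R))\ge\kappa\Bigl(\frac rR\Bigr)^\gamma\mu(B(x,R))
\end{equation}
for all $x\in E$ and $0<r<R<\diam(E)$.
\end{definition}

We start with the necessary condition, which requires neither completeness nor $p>1$.

\begin{theorem}\label{t.necessary}
If $E$ supports the ball $(\beta,p,q)$-Hardy inequality \eqref{e.ball}, then
\[
\codim(E)\le\beta p-c/c_I.
\]
\end{theorem}

\begin{proof}
Let $0<\eps\le\alpha/2$, to be chosen later, and let $\gamma=(\beta-\eps)p\in(0,p)$. The constants $C$ and $c$ below are independent of $\eps$. Fix $B_0=B(x_0,R)$ with $x_0\in E$, and let $0<r<R<\diam(E)$. Put
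\[
\tau=2^{-1/\eps}r,\qquad\delta=\max\{d_E,\tau\},\qquad u=\delta^\eps-\tau^\eps,\qquad J(A)=\int_A\delta^{-\gamma}\,d\mu.
\]
Then $u\in\CE$, and outside $E_r$ we have $\delta=d_E$ and $u\ge\delta^\eps/2$. By \eqref{e.power} and Lemma~\ref{l.cut}, applied to the function $\delta^\eps$, we have $G_{u,A}\le C\eps M_*(\one_A\delta^{\eps-\beta})$ in every open set $A$. Thus \eqref{e.ball} gives
\begin{equation}\label{e.theta}
J(B\setminus E_r)\le\theta J(\lambda B),\qquad\theta=C(c_I\eps)^p,
\end{equation}
for all balls $B$ centered on $E$ with radius less than $\diam(E)/8$.

We remove the dilation by a standard iteration. For $k\ge1$, let
\[
\Omega_k=(1-2^{-k})B_0,\qquad t_k=\frac{2^{-k}R}{10\lambda},\qquad P=\tau^{-\gamma}\mu(E_r\cap B_0),\qquad V=R^{-\gamma}\mu(B_0).
\]
Take a maximal $t_k$-separated subset $\{z_j\}$ of $E\cap B(x_0,(1-2^{-k})R+t_k)$. The balls $B(z_j,2t_k)$ are admissible in \eqref{e.theta} and cover $\Omega_k\cap E_{t_k}$. Their $\lambda$-dilates lie in $\Omega_{k+1}$ and have overlap at most $C$. Also $J(B_0\cap E_r)\le P$ and $J(B_0\setminus E_{t_k})\le t_k^{-\gamma}\mu(B_0)\le C2^{kp}V$. It follows that
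\[
J(\Omega_k)\le P+C2^{kp}V+C\theta J(\Omega_{k+1}).
\]
The numbers $J(\Omega_k)$ are bounded by $\tau^{-\gamma}\mu(B_0)$. If $C\theta\le2^{-p-1}$, iteration therefore yields $J(\Omega_1)\le2P+CV$.

Finally, let $B'=(8\lambda)^{-1}B_0$. Then $\delta\le R$ in $B'$ and $\lambda B'\subset\Omega_1$, so \eqref{e.theta} gives
\[
cV\le J(B')\le P+\theta(2P+CV).
\]
We choose $\eps=c_1/c_I$, where $c_1=c_1(\beta,p,q,c_\mu,\lambda)$ is so small that the earlier requirements hold and the last term can be absorbed. Then $V\le CP$, which is \eqref{e.codim} with $\kappa=c\,2^{-\gamma/\eps}$.
\end{proof}

For the converse we use measures on $E$. We say that $E$ satisfies the \emph{Frostman condition of codimension $\gamma$}, with constant $c_F\ge1$, if for every ball $B$ centered on $E$ with radius $R<\diam(E)$ there is a Borel probability measure $\nu$ on $E\cap B$ such that
\begin{equation}\label{e.frostman}
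\nu(B(y,r))\le c_F\Bigl(\frac Rr\Bigr)^\gamma\frac{\mu(B(y,r))}{\mu(B)},\qquad y\in X,\quad0<r\le R.
\end{equation}
The next lemma is a known mass distribution argument, compare \cite{KLV,Leh}. We include it because it is the only place where completeness is used.

\begin{lemma}\label{l.frostman}
If $E$ is complete and $\gamma>\codim(E)$, then $E$ satisfies the Frostman condition of codimension $\gamma$.
\end{lemma}

\begin{proof}
Inequality \eqref{e.codim} holds with some exponent $\gamma'<\gamma$. Let $0<\eta<1/4$. Given $B(z,t)$ with $z\in E$ and $t<\diam(E)$, choose a maximal $2\eta t$-separated subset $\{z_j\}$ of $E\cap B(z,t/2)$, and call the balls $B(z_j,\eta t)$ the children of $B(z,t)$. They are finitely many, they are disjoint, and their closures lie in $B(z,t)$. The balls $B(z_j,3\eta t)$ cover $E_{\eta t}\cap B(z,t/4)$. Hence
\[
\sum_j\mu(B(z_j,\eta t))\ge c\kappa\eta^{\gamma'}\mu(B(z,t))\ge\eta^\gamma\mu(B(z,t)),
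\]
once $\eta$ is fixed small enough, independently of $z$ and $t$.

Give $B$ mass one, and repeatedly divide the mass of each ball among its children in proportion to their $\mu$-measures. A ball $B'$ of generation $k$ receives mass at most $\eta^{-k\gamma}\mu(B')/\mu(B)$. These masses define a probability measure on the set of infinite branches. By completeness, the centers along a branch converge to a point of $E$, which lies in every ball of the branch. Let $\nu$ be the image measure. If $\eta^kR<r\le\eta^{k-1}R$, then the balls of generation $k$ that meet $B(y,r)$ are disjoint subsets of $B(y,3r)$. Thus $\nu(B(y,r))\le\eta^{-k\gamma}\mu(B(y,3r))/\mu(B)$, and \eqref{e.frostman} follows.
\end{proof}

A qualitative form of the following implication appears in \cite{DLV}. The explicit constant and the endpoint case are needed for the examples.

\begin{lemma}\label{l.sufficient}
Let $E$ satisfy the Frostman condition of codimension $\gamma=\beta p-\eps$, where $0\le\eps\le\beta p/2$. If $p>1$, assume that $\eps>0$ and put $\omega=\eps^{1-p}$. If $p\le1$, put $\omega=1$. Then \eqref{e.pw} holds with $c_H^p=Cc_F\omega$.
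\end{lemma}

\begin{proof}
By Lemma~\ref{l.bp}(ii), it suffices to prove \eqref{e.bp} with $\lambda=3$ and $c_b^p=Cc_F\omega$. Let $B$, $R$ and $u$ be as there, and let $\nu$ be as in \eqref{e.frostman}. Put $f=\one_{3B}G_{u,3B}^p$ and $r_k=2^{1-k}R$. For $x\in B$ and $z\in E\cap B$, we apply \eqref{e.chain} in $B(z,2R)\subset3B$ and write $r_k^\beta=r_k^{\eps/p}r_k^{\gamma/p}$. Using H\"older's inequality if $p>1$, and the subadditivity of $t\mapsto t^p$ otherwise, we obtain
\begin{equation}\label{e.holder}
|u(x)|^p\le CR^{\beta p}f(x)+C\omega R^\eps\sum_{k=0}^\infty r_k^\gamma\inf_{B(z,r_k)}f.
\end{equation}
We claim that
\begin{equation}\label{e.trace}
\int\sum_{k=0}^\infty r_k^\gamma\Bigl(\inf_{B(z,r_k)}f\Bigr)\,d\nu(z)\le\frac{Cc_FR^\gamma}{\mu(B)}\int_Xf\,d\mu.
\end{equation}
Given this, integration of \eqref{e.holder} with respect to $d\nu(z)\,d\mu(x)$ completes the proof.

Fix $a>0$, and put $U=\{f>a\}$ and $\varrho(z)=\min\{R,\dist(z,X\setminus U)\}$. If $\inf_{B(z,r_k)}f>a$, then $r_k\le2\varrho(z)$. Since $\gamma\ge\beta p/2$, the sum of $r_k^\gamma$ over these $k$ is at most $C\varrho(z)^\gamma$. By the $5r$-covering lemma, the set $\{\varrho>0\}$ is covered by balls $B_j=B(z_j,\varrho(z_j)/2)\subset U$ such that the balls $\frac15B_j$ are disjoint. We have $\varrho\le2\varrho(z_j)$ in $B_j$, so \eqref{e.frostman} gives
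\[
\int\varrho^\gamma\,d\nu\le C\sum_j\varrho(z_j)^\gamma\nu(B_j)\le\frac{Cc_FR^\gamma}{\mu(B)}\,\mu(U).
\]
Integration in $a$ proves \eqref{e.trace}.
\end{proof}

\section{Fractional Hardy inequalities and self-improvement}\label{s.hardy}

We now prove the main results. The first proof uses only Sections~\ref{s.prelim}--\ref{s.tools}.

\begin{proof}[Proof of Theorem~\ref{t.main}]
The ball inequality implies \eqref{e.bp}, and hence \eqref{e.pw} by Lemma~\ref{l.bp}(ii). If $E$ is unbounded, then \eqref{e.global} follows from \eqref{e.ball} by letting the radius tend to infinity. It remains to derive \eqref{e.ball}, with the constants \eqref{e.const}, from \eqref{e.pw}.

Let $u\in\CE$ and $B=B(x_0,R)$, where $x_0\in E$ and $R<\diam(E)/8$. Put $A=2B$. We may assume that $I=\int_AG_{u,A}^p\,d\mu$ is finite. For $0<\tau<R/4$, define
\[
\delta(x)=\tau+\max\{d_E(x),\,d(x,x_0)-R\},\qquad h=\one_A|u|\delta^{-\beta},\qquad H=\int_Xh^p\,d\mu.
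\]
The function $\delta$ is $1$-Lipschitz, $\delta>d_E$ in $X$, and $\delta=\tau+d_E$ in $B$. Let $S=\{\delta<R/4\}\subset\frac54B$. By \eqref{e.same} we have $\int_A|u|^p\,d\mu\le Cc_H^pR^{\beta p}I$. Consequently,
\begin{equation}\label{e.far}
H<\infty\qquad\text{and}\qquad\int_{A\setminus S}h^p\,d\mu\le Cc_H^pI.
\end{equation}

By the $5r$-covering lemma there are points $x_i\in S$ such that, with $r_i=\delta(x_i)$, the balls $D_i=B(x_i,r_i/10)$ are disjoint and the balls $5D_i$ cover $S$. Note that $B(x_i,3r_i)\subset A$ and that \eqref{e.same} applies to $B_i=B(x_i,2r_i)$. Let $N\ge1$, to be chosen later, and define
\[
\psi_i=\min\Bigl\{1,\max\Bigl\{0,\,1+\frac1N\log\frac{2\delta}{r_i}\Bigr\}\Bigr\},\qquad v_i=\psi_iu\in\CE.
\]
In $5D_i$ we have $\delta\ge r_i/2$, and hence $v_i=u$. Therefore \eqref{e.same} gives
\begin{equation}\label{e.near}
\int_Sh^p\,d\mu\le C\sum_ir_i^{-\beta p}\int_{B_i}|v_i|^p\,d\mu\le Cc_H^p\sum_i\int_{B_i}G_{v_i,A}^p\,d\mu.
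\end{equation}

We estimate $G_{v_i,A}$ in two ways. Since $0\le\psi_i\le1$,
\[
|v_i(x)-v_i(y)|\le|u(x)-u(y)|+\min\{|u(x)|,|u(y)|\}\,|\psi_i(x)-\psi_i(y)|.
\]
By \eqref{e.log}, we have $|\psi_i(x)-\psi_i(y)|\le CN^{-1}\Phi_\delta(x,y)$. Lemma~\ref{l.cut} thus shows that
\begin{equation}\label{e.F}
G_{v_i,A}\le CF\quad\text{everywhere in }A,\qquad\text{where }F=\one_A\bigl(G_{u,A}+N^{-1}M_*h\bigr).
\end{equation}

A better bound is available where $\delta$ is very small. Put $L=N+\log8$ and $\rho_i=e^{-L}r_i$, so that $v_i=0$ on $\{\delta\le4\rho_i\}$. Let $x\in B_i$ satisfy $\delta(x)\le\rho_i$, and let $z\in B(x,\rho_i)\subset A$. Then $v_i(x)=v_i(z)=0$. If $v_i(y)\ne0$, then $d(x,y)\ge\delta(y)-\delta(x)>3\rho_i$, and so
\[
d(z,y)\le2d(x,y)\qquad\text{and}\qquad B(z,d(z,y))\subset B(x,3d(x,y)).
\]
Comparing the integrands in \eqref{e.G}, we find that $G_{v_i,A}(x)\le CG_{v_i,A}(z)\le CF(z)$. Together with \eqref{e.F}, this shows that
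\[
G_{v_i,A}(x)^p\le CF(x)^p\,\one_{\{\delta>\rho_i\}}(x)+C\inf_{B(x,\rho_i)}F^p,\qquad x\in B_i.
\]
Since $\delta\le3r_i$ in $B_i$, Lemma~\ref{l.pack}(i) with $t=\delta(x)$ applies to the first term. Lemma~\ref{l.pack}(ii) applies to the second. Using also $L\le4N$ and the boundedness of $M_*$ on $L^p(X)$, we obtain
\begin{equation}\label{e.sum}
\sum_i\int_{B_i}G_{v_i,A}^p\,d\mu\le CN\int_XF^p\,d\mu\le C\bigl(NI+N^{1-p}H\bigr).
\end{equation}

By \eqref{e.far}, \eqref{e.near} and \eqref{e.sum}, there is $C_0=C_0(\beta,p,q,c_\mu)\ge1$ such that
\[
H\le C_0c_H^p\bigl(NI+N^{1-p}H\bigr).
\]
As $p>1$, we may choose $N=(2C_0c_H^p)^{1/(p-1)}$. Since $H$ is finite, it follows that $H\le N^pI$. In particular,
\[
\int_B\frac{|u|^p}{(\tau+d_E)^{\beta p}}\,d\mu\le N^p\int_{2B}G_{u,2B}^p\,d\mu.
\]
Letting $\tau\to0$, we obtain \eqref{e.ball} with $\lambda=2$ and $c_I=N$.
\end{proof}

To state the full characterization we need the two density conditions used in \cite{IMV}. Let $\Ha^{\mu,\gamma}_R(K)$ be the infimum of $\sum_jr_j^{-\gamma}\mu(B(y_j,r_j))$ over all countable covers of $K$ by balls with $r_j\le R$. The \emph{Hausdorff content density condition of codimension $\gamma$} requires that, for some $c_0>0$,
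\[
\Ha^{\mu,\gamma}_R(E\cap\overline B)\ge c_0\,\Ha^{\mu,\gamma}_R(\overline B)
\]
for all balls $B$ centered on $E$ with radius $R<\diam(E)$. By doubling, $\Ha^{\mu,\gamma}_R(\overline B)$ is comparable to $R^{-\gamma}\mu(B)$.

For a closed set $K\subset\overline B$, let $\cp_{\beta,p,q}(K,2B,\Lambda B)$ be the infimum of $\int_{\Lambda B}G_{\varphi,\Lambda B}^p\,d\mu$ over continuous $\varphi$ with $\varphi\ge1$ on $K$ and $\varphi=0$ outside $2B$. The \emph{fractional $(\beta,p,q)$-capacity density condition} requires that, for some $c_0>0$ and $\Lambda>2$,
\[
\cp_{\beta,p,q}(E\cap\overline B,2B,\Lambda B)\ge c_0\cp_{\beta,p,q}(\overline B,2B,\Lambda B)
\]
for all balls $B$ centered on $E$ with radius less than $\diam(E)/8$. By \cite[Theorem 4.6]{IMV}, this is equivalent to \eqref{e.pw} if $X$ is connected and $1\le p,q<\infty$.

\begin{theorem}\label{t.list}
Let $E$ be complete, and let $0<\beta<1$ and $0<p,q<\infty$. The following conditions are equivalent:
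\begin{itemize}
\item[(i)] $\codim(E)<\beta p$.
\item[(ii)] The Hausdorff content density condition holds for some codimension $0<\gamma<\beta p$.
\item[(iii)] The ball $(\beta,p,q)$-Hardy inequality holds.
\end{itemize}
They imply the next two conditions, and are equivalent to each of them if $p>1$:
\begin{itemize}
\item[(iv)] The pointwise $(\beta,p,q)$-Hardy inequality holds.
\item[(v)] The boundary $(\beta,p,q)$-Poincar\'e inequality holds.
\end{itemize}
If $p>1$, $q\ge1$ and $X$ is connected, then all five are equivalent to the fractional $(\beta,p,q)$-capacity density condition.
\end{theorem}

\begin{proof}
Assume (i), and choose $\gamma$ with $\max\{\codim(E),\beta p/2\}<\gamma<\beta p$. Lemma~\ref{l.frostman} gives the Frostman condition of codimension $\gamma$. Summing \eqref{e.frostman} over a cover of $E\cap\overline B$ proves (ii), and Lemma~\ref{l.sufficient} proves (iv). Since (i) is a strict inequality, (iv) also holds with some $\hat p<p$ in place of $p$. For $B$ and $u$ as in \eqref{e.ball}, the function $|u|^pd_E^{-\beta p}$ is then bounded in $B\setminus E$ by a fixed multiple of $(M(\one_{3B}G_{u,3B}^{\hat p}))^{p/\hat p}$. As in \cite{DLV,IMV}, the maximal theorem gives (iii).

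Assume (ii), and let $x\in E$ and $0<r<R<\diam(E)$. Take a maximal $r/2$-separated subset $\{z_j\}$ of $E\cap\overline{B(x,R/2)}$. The balls $B(z_j,r/2)$ cover this set, while the balls $B(z_j,r/4)$ are disjoint and lie in $E_r\cap B(x,R)$. Hence $R^{-\gamma}\mu(B(x,R))$ is at most a fixed multiple of $r^{-\gamma}\mu(E_r\cap B(x,R))$, which proves (i).

Condition (iii) implies (i) by Theorem~\ref{t.necessary}. Conditions (iv) and (v) are equivalent by Lemma~\ref{l.bp}, and for $p>1$ they imply (iii) by Theorem~\ref{t.main}. The last assertion follows from the result of \cite{IMV} quoted above.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.char}]
The equivalence is contained in Theorem~\ref{t.list}. If \eqref{e.pw} holds, then Theorems~\ref{t.main} and~\ref{t.necessary} give $\codim(E)\le\beta p-c\,c_H^{-p/(p-1)}$. Under \eqref{e.gain} we thus have $\codim(E)<\hat\beta\hat p$, and Theorem~\ref{t.list} applies with the parameters $(\hat\beta,\hat p,\hat q)$.
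\end{proof}

\section{Sharpness}\label{s.sharp}

The first example shows that the exponent $p/(p-1)$ and the range $p>1$ are optimal. Regular sets are also the basis of the sharpness examples in \cite{CFX}.

\begin{example}\label{x.regular}
Let $X=\R^n$ with Lebesgue measure, where $n>\beta p$. For $0\le\eps\le\beta p/2$, put $\gamma=\beta p-\eps$ and $a=2^{-n/(n-\gamma)}$. Let $K\subset[0,1]^n$ be the self-similar Cantor set generated by the $2^n$ corner cubes of side $a$, and let $E=\bigcup_{k\ge0}a^{-k}K$. The ratio $a$ stays in a compact subset of $(0,1/2)$. Hence $E$ is an unbounded closed Ahlfors $(n-\gamma)$-regular set, with constants independent of $\eps$. Normalized restrictions of its natural measure satisfy \eqref{e.frostman} with $c_F$ independent of $\eps$. Moreover, $\mu(E_r\cap B(x,R))$ is comparable to $r^\gamma R^{n-\gamma}$ for $x\in E$ and $r<R$, so $\codim(E)=\beta p-\eps$.

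Let $p>1$ and $\eps>0$. By Lemma~\ref{l.sufficient}, inequality \eqref{e.pw} holds with $c_H^{p/(p-1)}=C/\eps$. By Theorem~\ref{t.necessary}, for any fixed $\lambda$, inequality \eqref{e.ball} requires $c_I\ge c/\eps$. By Theorem~\ref{t.list}, both $(\hat\beta,\hat p,\hat q)$-Hardy inequalities fail when $\hat p>1$ and $\hat\beta\hat p\le\beta p-\eps$. Letting $\eps\to0$, we see that \eqref{e.const} and \eqref{e.gain} are optimal up to the values of $C$ and $c$, for all $\beta$, $p$ and $q$.

Now let $p\le1$ and $\eps=0$. For every $q$, the pointwise inequality holds by Lemma~\ref{l.sufficient}, and the ball inequality fails by Theorem~\ref{t.necessary}. For $p=q=1$ the global inequality \eqref{e.global} fails too. Indeed, let $0\le\eta\le1$ be Lipschitz, equal to one on $B(0,1)$ and supported in $B(0,2)$. For $0<r<1$ put $u_r=\eta\min\{1,d_E/r\}$ and $Z=E_r\cap B(0,2)$. Then
\[
|u_r(x)-u_r(y)|\le|\eta(x)-\eta(y)|+\bigl(\one_Z(x)+\one_Z(y)\bigr)\min\{1,|x-y|/r\},
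\]
so $\int_X G_{u_r,X}\,d\mu\le C+Cr^{-\beta}\mu(Z)\le C$. The left-hand side of \eqref{e.global} tends to infinity as $r\to0$, because $d_E^{-\beta}$ is not integrable over $B(0,1)\setminus E$.
\end{example}

Without completeness, the pointwise inequality need not self-improve, although Theorem~\ref{t.main} still applies.

\begin{example}\label{x.complete}
Fix $\beta$, $q$ and $p>1$. Let $Y=\{0,1\}^{\N}$ carry the uniform product measure $\mu$. Put $d(x,y)=\ell_k$ if the longest common initial segment of $x$ and $y$ has length $k$, where
\[
\ell_k^{\beta p}=2^{-k}(k+1)^{-2p}.
\]
Then $Y$ is a compact ultrametric space whose balls are the cylinders. Since $\ell_{k+1}\le2^{-1/(\beta p)}\ell_k$, the measure is doubling, and the closed null set $K=\{x:x_j=0\text{ for all even }j\}$ satisfies $\codim(K)\le\beta p/2$. By Theorem~\ref{t.list}, the set $K$ supports \eqref{e.bp} in $Y$. Let $E$ be a countable dense subset of $K$, and let $X=(Y\setminus K)\cup E$. Then $E$ is closed in the doubling space $X$.

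Let $u\in\CE$, and let $A$ be a ball of $X$ with $I=\int_AG_{u,A}^p\,d\mu<\infty$. The choice of $\ell_k$ gives
\[
r^\beta\inf_{B(z,r)}G_{u,A}\le r^\beta\mu(B(z,r))^{-1/p}I^{1/p}\le C\bigl(1+\log(1/r)\bigr)^{-2}I^{1/p}
\]
when $B(z,r)\subset A$ and $r\le1$. If $d(z,z')<r$, then $B(z,r)=B(z',r)$. Apply \eqref{e.chain} with the centers $z$ and $z'$ and a common point $x$, and take the infimum over $x$. This gives $|u(z)-u(z')|\le C(1+\log(1/r))^{-1}I^{1/p}$. Hence $\one_Au$ extends to a continuous function on $Y$ that vanishes on $K$. As $\mu(K)=0$, the set $E$ inherits \eqref{e.bp} from $K$. Thus $E$ supports the pointwise $(\beta,p,q)$-Hardy inequality in $X$.

Now let $\hat\beta\hat p<\beta p$, let $\hat q$ be arbitrary, and write $\widehat G_u=G_{u,\hat\beta,\hat q,X}$. Let $Z$ be a cylinder of length $k$. Then $\widehat G_{\one_Z}\le C\ell_k^{-\hat\beta}$ on $Z$, and $\widehat G_{\one_Z}=2^{(j+1-k)/\hat q}\ell_j^{-\hat\beta}$ at distance $\ell_j$ from $Z$. Here $C$ may depend on the new parameters. Since $2^{-j}\ell_j^{-\hat\beta\hat p}\to0$,
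\[
\int_X\widehat G_{\one_Z}^{\hat p}\,d\mu\le C\sum_{j=0}^k2^{-j}\ell_j^{-\hat\beta\hat p}\,2^{-(k-j)\hat p/\hat q}\longrightarrow0\qquad\text{as }k\to\infty.
\]
Enclose the $i$th point of $E$ in a cylinder $Z_i$, with lengths tending to infinity, and let $U=X\cap\bigcup_iZ_i$. The cylinders are locally finite outside $K$, so $U$ is open and closed in $X$, and $u=1-\one_U\in\CE$. Also $\widehat G_u^{\hat q}\le\sum_i\widehat G_{\one_{Z_i}}^{\hat q}$. By choosing the lengths large enough, we can make both $\mu(U)$ and $\int_X\widehat G_u^{\hat p}\,d\mu$ arbitrarily small. The boundary $(\hat\beta,\hat p,\hat q)$-Poincar\'e inequality therefore fails, and so do both $(\hat\beta,\hat p,\hat q)$-Hardy inequalities.
\end{example}

Finally, Theorem~\ref{t.main} is false for general measures that are positive and finite on balls.

\begin{example}\label{x.doubling}
For $N\ge1$, let $X_N=\{e_N,w,y_1,\dots,y_N\}$, where $d(e_N,w)=d(w,y_i)=1$, $d(y_i,y_j)=5/4$ for $i\ne j$, and the distances $d(e_N,y_i)\in(3/2,2)$ increase strictly with $i$. Let $X$ be the disjoint union of these sets, with distance $10|N^2-N'^2|$ between points of $X_N$ and $X_{N'}$ for $N\ne N'$. Let $\mu$ be the counting measure, and let $E=\{e_N:N\ge1\}$.

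For $x\in X_N\setminus E$ we have $B(x,2d_E(x))=X_N$. If $u\in\CE$ and $G=G_{u,X_N}$, then $|u(w)|\le G(w)$ and $|u(y_i)|\le2G(w)$. Since $B(w,1)=\{w\}$ and $B(y_i,5/4)=\{y_i,w\}$, inequality \eqref{e.pw} holds.

On the other hand, take $u=\one_{X_N\setminus E}$ and $B=B(e_N,2)$. For any fixed $\lambda$ we have $B=\lambda B=X_N$ when $N$ is large, and the left-hand side of \eqref{e.ball} is at least $2^{-\beta p}N$. However, $G(w)=1$, $G(y_i)^q\le1/N$ and $G(e_N)^q\le2+\log N$. The integral on the right-hand side is thus $o(N)$, and \eqref{e.ball} fails.
\end{example}

\begin{thebibliography}{99}

\bibitem{BB} A. Bj\"orn and J. Bj\"orn, \emph{Nonlinear potential theory on metric spaces}, EMS Tracts in Mathematics 17, European Mathematical Society, 2011.

\bibitem{CILV} J. Canto, L. Ihnatsyeva, J. Lehrb\"ack and A. V. V\"ah\"akangas, \emph{Capacities and density conditions in metric spaces}, Potential Anal. (2024), arXiv:2208.14732.

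\bibitem{CV} J. Canto and A. V. V\"ah\"akangas, \emph{The Haj{\l}asz capacity density condition is self-improving}, J. Geom. Anal. 32 (2022), arXiv:2108.09077.

\bibitem{CFX} Y. Chen, R. L. Frank, J. Xiao, D. Yang, W. Yuan and Y. Zhang, \emph{Sharp fractional capacitary-distance Hardy inequalities}, arXiv:2611.22706.

\bibitem{DLV} B. Dyda, J. Lehrb\"ack and A. V. V\"ah\"akangas, \emph{Fractional Poincar\'e and localized Hardy inequalities on metric spaces}, Adv. Calc. Var. 16 (2023), arXiv:2108.07209.

\bibitem{EK} S. Eriksson-Bique and J. Kline, \emph{Self-improvement of fractional Hardy inequalities in metric measure spaces via hyperbolic fillings}, arXiv:2412.02848.

\bibitem{Ha} P. Haj{\l}asz, \emph{Pointwise Hardy inequalities}, Proc. Amer. Math. Soc. 127 (1999), 417--423.

\bibitem{IMV} L. Ihnatsyeva, K. Mohanta and A. V. V\"ah\"akangas, \emph{Fractional Hardy inequalities and capacity density}, arXiv:2404.05222.

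\bibitem{KLV} A. K\"aenm\"aki, J. Lehrb\"ack and M. Vuorinen, \emph{Dimensions, Whitney covers, and tubular neighborhoods}, Indiana Univ. Math. J. 62 (2013), 1861--1889.

\bibitem{KM} J. Kinnunen and O. Martio, \emph{Hardy's inequalities for Sobolev functions}, Math. Res. Lett. 4 (1997), 489--500.

\bibitem{KLT} R. Korte, J. Lehrb\"ack and H. Tuominen, \emph{The equivalence between pointwise Hardy inequalities and uniform fatness}, Math. Ann. 351 (2011), 711--731.

\bibitem{KZ} P. Koskela and X. Zhong, \emph{Hardy's inequality and the boundary size}, Proc. Amer. Math. Soc. 131 (2003), 1151--1158.

\bibitem{Leh} J. Lehrb\"ack, \emph{Hardy inequalities and Assouad dimensions}, J. Anal. Math. 131 (2017), 367--398.

\bibitem{LMV} J. Lehrb\"ack, K. Mohanta and A. V. V\"ah\"akangas, \emph{Classifying Triebel--Lizorkin capacities in metric spaces}, arXiv:2403.12513.

\bibitem{LTV} J. Lehrb\"ack, H. Tuominen and A. V. V\"ah\"akangas, \emph{Self-improvement of uniform fatness revisited}, Math. Ann. 368 (2017), 1439--1464.

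\bibitem{Lew} J. L. Lewis, \emph{Uniformly fat sets}, Trans. Amer. Math. Soc. 308 (1988), 177--196.

\bibitem{Wa} A. Wannebo, \emph{Hardy inequalities}, Proc. Amer. Math. Soc. 109 (1990), 85--95.

\end{thebibliography}

\end{document}
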